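\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, a4wide, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\spin}{\mathfrak{s}}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\Rin}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ainf}{\mathcal{A}_{\infty}}
\newcommand{\HMf}{\widehat{\mathit{HM}}}
\newcommand{\HSf}{\widehat{\mathit{HS}}}
\newcommand{\Cj}{\hat{C}^{\jmath}_{\bullet}}

\begin{document}

\title[Connected sums without surgery triangles]{$\mathrm{Pin}(2)$-monopole Floer homology and connected sums, without surgery triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin identified the $\Pin$-monopole Floer complex of a connected sum with the $\Ainf$-tensor product of the complexes of the summands. We give a proof of this theorem, for all three manifolds, which uses no surgery exact triangle. If one summand has no reducibles, a single explicit chain shows that the cone of the comparison map is acyclic. The general case follows from this one by the associativity of connected sums and the fact that the Floer groups are bounded above.
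\end{abstract}

\maketitle

$\Pin$-monopole Floer homology \cite{Lin1} is the counterpart of Manolescu's invariants \cite{Man} in Kronheimer and Mrowka's theory \cite{KM}. If $\spin$ is a self-conjugate spin$^c$ structure on a closed connected oriented three manifold $Y$, the Floer complex $\hat{C}_{\bullet}(Y,\spin)$ carries an involution $\jmath$. The invariant subcomplex $\Cj(Y,\spin)$ computes the group $\HSf_{\bullet}(Y,\spin)$, a module over
\[
\Rin=\F[[V]][Q]/(Q^3),\qquad \deg V=-4,\quad \deg Q=-1,
\]
where $\F=\mathbb{Z}/2\mathbb{Z}$. In \cite{Lin3} Lin refined this action to an $\Ainf$-module structure over $\Cj(S^3)$, and proved the following.

\begin{thm}[Lin]\label{main}
Let $\spin_0,\spin_1$ be self-conjugate spin$^c$ structures on $Y_0,Y_1$. For any admissible data, the one handle cobordism from $Y_0\amalg Y_1$ to $Y_0\#Y_1$ defines a quasi-isomorphism
\[
\Phi:\Cj(Y_0,\spin_0)\boxtimes\Cj(Y_1,\spin_1)^{\mathrm{opp}}\rightarrow\Cj(Y_0\#Y_1,\spin_0\#\spin_1)\langle-1\rangle.
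\]
Different choices of the metrics and perturbations defining $\Phi$ give homotopic maps. The homology of the tensor product has a natural $\Rin$-action, for which $\Phi_*$ is an isomorphism of $\Rin$-modules.
\end{thm}

Here $\boxtimes$ is the $\Ainf$-tensor product. As in \cite{Lin3}, all operations are defined on quasi-isomorphic subcomplexes of transverse chains.

Lin's proof elaborates an unpublished argument of Bloom, Mrowka and Ozsv\'ath. It shows that both sides satisfy a surgery exact triangle and that $\Phi$ respects the two triangles, and then uses the fact that surgery triples generate all three manifolds from $S^3$. This requires the $\Pin$ triangle of \cite{Lin2}, one of whose maps is not induced by a cobordism, an $\Ainf$-refinement of its proof, and further sequences of homotopies relating it to $\Phi$. For rational homology spheres connected sums can also be studied in Manolescu's theory \cite{Sto}, whose groups agree with Lin's by \cite{Pan}.

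The proof given here uses none of these results, and it does not assume the connected sum formula for usual monopole Floer homology. It has three steps. The first two concern the full complexes, and only the first involves geometry.
\begin{enumerate}
\item Let $N$ carry a non-torsion spin$^c$ structure. Then $\Phi$ sends the chain $\sum_a a^*|U|a$, where $a$ runs over the critical points of $N$, to a class in $\HMf(-N\#N)$ which acts as the identity. This forces $\Phi$ to be a quasi-isomorphism for every pair $(Y,N)$.
\item Take such a manifold $T$ with Floer homology $\F$. Bracketing $Y_0\#Y_1\#T$ in two ways shows that $U$ acts surjectively on the homology of the cone of $\Phi$ for $(Y_0,Y_1)$. This homology is bounded above, so it vanishes.
\item Bracketing $Y_0\#S^3\#Y_1$ in two ways, and using the Gysin sequence, shows that the homology of the $\Pin$ cone is the same in all degrees. So it vanishes too.
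\end{enumerate}

The higher compositions, and the transversality arguments behind them, are due to Lin. We construct them all at once from the polygons of Baldwin and Bloom's monopole category (see \cite{Blo}). The first step is modeled on the Cardy relation and Abouzaid's generation criterion for Fukaya categories \cite{Abo}. In gauge theory, the idea of recovering the identity by surgery on a loop appears in Donaldson's account \cite[Section 7.4]{Don} of Fukaya's connected sum theorem \cite{Fuk}. The closest precedent is the work of Kutluhan, Lee and Taubes \cite[Section 6]{KLT}, who prove the usual monopole formula for non-balanced perturbations by a cobordism argument. Removing reducibles by adding a summand is also a familiar device, see \cite{KM2,Sca}. What appears to be new is that the whole of Theorem \ref{main} follows formally from one identity on manifolds without reducibles.

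\vspace{0.3cm}
\textbf{Plan of the paper.} Section \ref{review} lists the foundational results we use. In Section \ref{higher} we construct the higher compositions and the cone of $\Phi$. The first step is carried out in Section \ref{nontorsion}, and the other two in Section \ref{formula}.

\section{A quick review of monopole Floer theory}\label{review}

Our three manifolds are connected and oriented, and each carries a spin$^c$ structure which we drop from the notation. We call the manifold torsion or self-conjugate if this structure is. On self-conjugate manifolds we use the equivariant Morse-Bott perturbations of \cite{Lin1}, and on the others non-degenerate ones. By \emph{data} we mean metrics and perturbations.

Write $C(Y)$ for the uncompleted \emph{from} complex, $\HMf(Y)$ for its homology, and $C^{\jmath}(Y)$ for the invariant subcomplex. For torsion $Y$ these are graded by a coset of $\mathbb{Z}$ in $\mathbb{Q}$ and bounded above. We shift the gradings up by one, so that
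\[
\HMf(S^3)=\F[U],\qquad H(C^{\jmath}(S^3))=R:=\F[V,Q]/(Q^3),
\]
with $\deg 1=0$ and $\deg U=-2$. This absorbs the shift in Theorem \ref{main}. We prove the theorem in each degree, and the completed version follows by taking products. If $X$ is a four manifold with connected boundary, $[X]\in\HMf(\partial X)$ denotes the image of $1$ under the cobordism $X\setminus B^4$.

\subsection{Families}\label{families}
Let $\Gamma$ be a compact manifold with corners parametrizing connected cobordisms from $Y_1\amalg\dots\amalg Y_n$ to $Y$, with regular data. Over a facet the cobordism may be broken along a connected separating hypersurface, and the length of the neck is then the normal coordinate. Fibered products with the compactified moduli spaces define, on transverse chains, a map $m_{\Gamma}:C(Y_1)\otimes\dots\otimes C(Y_n)\to C(Y)$ such that
\begin{equation}\label{stokes}
\partial m_{\Gamma}+m_{\Gamma}\partial=\sum_{\text{facets }F}m_F.
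\end{equation}
If $F$ is the product of families on the two sides of a break, $m_F$ is the composite of their maps. For equivariant data, $m_\Gamma$ commutes with the diagonal action of $\jmath$. The analysis is that of \cite[Sections 24--26]{KM} and \cite[Chapters 3--4]{Lin1}, and the boundary obstructed terms for several incoming ends are organized in \cite{Blo}. These facts are needed already to define the objects in Theorem \ref{main}.

One can also cut down the moduli spaces by a cohomology class of the configuration space. In homology, a class pulled back from an end then acts through the cap product on that end \cite[Sections 25.3 and 26.1]{KM}.

\subsection{The Gysin sequence}\label{gysin}
For self-conjugate $Y$, the total complex of
\[
C^{\jmath}(Y)\hookrightarrow C(Y)\xrightarrow{\,1+\jmath\,}C^{\jmath}(Y)
\]
is acyclic. This is the chain level form of the Gysin sequence of \cite[Section 4.3]{Lin1}. After filtering by critical submanifolds, it is the transfer sequence of a double cover.

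\subsection{Non-torsion manifolds}\label{irreducible}
If $N$ is non-torsion, $C(N)$ has a finite basis of irreducible critical points $a$. With the same data, $C(-N)$ is the dual complex, with dual basis $a^*$. A connected cobordism containing $N$ has no reducible solutions, and the gluing theorem holds along $N$ even if $N$ does not separate. Namely, the parametrized moduli spaces are compactified at infinite neck length by the solutions on the cut manifold which have the same limit at the two new ends \cite[Section 2.5]{KM2}. Solutions on such a cobordism never have a boundary unstable outgoing limit, so only finitely many moduli spaces contribute for a given input \cite[Section 24.6]{KM}, and no completion is needed.

\subsection{Two computations}\label{computations}
Let $T=S^1\times\Sigma_2$, where $\Sigma_2$ has genus two, with the spin$^c$ structure of the plane field tangent to $\Sigma_2$. It is non-torsion and $\HMf(T)=\F$ \cite[Lemma 2.2]{KM2}. As this is an $\F[[U]]$-module, $U$ acts by zero.

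For the torsion spin$^c$ structure, $\HMf(S^1\times S^2)$ is free over $\F[U]$ on two classes $\theta$ and $\gamma\cdot\theta$ \cite[Section 36.1]{KM}. Here $\gamma$ is the circle factor. It acts with degree $-1$, by cap product with the class defined by the holonomy around it.

\section{Higher compositions}\label{higher}

\subsection{Polygons}
A \emph{letter} is a closed three manifold $Y$ with two disjoint parametrized balls. Their complement $Y^{\circ}$ is a cobordism from $S^2$ to $S^2$. A \emph{cap} is a compact three manifold with boundary $S^2$, and $B$ denotes the ball.

Let $\Delta$ be a surface with strip-like ends, whose boundary components, or \emph{sides}, are labeled by caps. It may also contain disjoint lines running between its ends, called \emph{seams} and labeled by letters. We build a four manifold from $\Delta\times S^2$ by inserting $\mathbb{R}\times Y^{\circ}$ along each seam labeled $Y$, and attaching $s\times P$ along each side $s$ labeled $P$. Since $H^1(S^2)=0$, the spin$^c$ structures of the caps and letters determine a unique one on this manifold. An end of $\Delta$ has a \emph{label} $\lambda=(P,w,P')$, where $P,P'$ are the adjacent caps and $w$ is the word, possibly empty, spelled by its seams. The corresponding three manifold is obtained by stacking $-P$, the pieces $Y^\circ$ of $w$, and $P'$. Call its complex $C(\lambda)$.

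A \emph{type} is a sequence of labels $\lambda_i=(P_{i-1},w_i,P_i)$, $1\le i\le n$. For $n\ge2$ it determines a polygon with incoming ends $\lambda_1,\dots,\lambda_n$ and outgoing end $(P_0,w_1\cdots w_n,P_n)$, to which all seams run. These polygons form the usual family over the associahedron of dimension $n-2$. Its facets correspond to the proper blocks of at least two consecutive incoming ends. Over a facet the polygon is broken along the chord which cuts off the block, and the family is a product of two smaller ones. (The positions of the seams and the parametrizations of the ends are contractible choices, made inductively so that this holds.)

Data for these families are \emph{admissible} if they are regular, restrict to the product data on each facet, and are equivariant whenever all the manifolds involved are self-conjugate.

\begin{lemma}\label{extend}
Regular data on the boundary of a family extend to regular data on the family, equivariantly if they are equivariant. Hence admissible data given on some types, including those appearing in their faces, extend to all types.
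\end{lemma}
\begin{proof}
Extend near the broken faces by making the necks finite, and then everywhere using the contractibility of the space of data. Choose a function $\rho$ of the parameter which is positive in the interior, vanishes on the boundary and decays exponentially in each neck length. Add $\rho\,\mathfrak{p}$ to the equations, where $\mathfrak{p}$ is a perturbation supported in collars of the ends. Since $\rho>0$, the universal moduli spaces over the interior are regular by the proof of \cite[Proposition 24.4.7]{KM}, or by \cite[Section 4.2]{Lin1} in the equivariant case. By the Sard-Smale theorem a generic $\mathfrak{p}$ works. The second statement follows by induction on $n$.
\end{proof}

Let $\mu_1=\partial$, and let $\mu_n$ be the map defined by the family of a type of length $n\geq 2$. In the torsion case the index formula gives $\deg\mu_n=n-2$.

To recover the structures of \cite{Lin3}, take all caps to be $B$. A label is then a word, its three manifold is the connected sum of its letters, and the empty word $\emptyset$ gives $S^3$. The types $(\emptyset,\dots,\emptyset)$ define the algebra. The type $(Y,\emptyset,\dots,\emptyset)$ gives $I\times Y$ with balls removed along an arc, and these types define the right module. The types $(\emptyset,\dots,\emptyset,Y)$ give the same cobordisms with the balls in reverse order, and define the opposite module.\footnote{Reversal turns a right module into a left module over the reversed algebra. So the requirement in \cite{Lin3} that the data for $Y_0$ and $Y_1$ agree on the punctured spheres is understood with the ends matched in this order.} The types $(\emptyset,\dots,Y,\dots,\emptyset)$ define the bimodule. Finally $(Y_0,\emptyset,\dots,\emptyset,Y_1)$ gives the one handle cobordism with balls removed along its core, and these types define $\Phi$. In each case the chords give the hypersurfaces which are stretched in \cite{Lin3}.

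\subsection{Strings}
A \emph{string} is a tensor $x_1|\cdots|x_n$ of chains $x_i\in C(\lambda_i)$ whose labels form a type. It is \emph{transverse} if the product of any set of its entries is transverse to every evaluation map, at distinct incoming ends with those labels, on every stratum of the compactified moduli spaces.

\begin{lemma}\label{position}
The transverse strings of a given type span a quasi-isomorphic subcomplex of $C(\lambda_1)\otimes\dots\otimes C(\lambda_n)$. This remains true if some factors are replaced by their invariant subcomplexes, or if countably many further conditions of the same kind are imposed.
\end{lemma}
\begin{proof}
Factors with non-degenerate perturbations impose no condition, so we may assume that all are self-conjugate. Finitely many critical submanifolds occur in each degree, and the energy filtration \cite[Section 3.2]{Lin1} reduces the claim to chains in fixed critical submanifolds. Let $c$ be a chain with $\partial c$ transverse. Choose a generic isotopy of each factor, equivariant where required (recall that $\jmath$ acts freely), and perform these one after the other. By Sard's theorem, the final position of $c$ and the trace of $\partial c$ are transverse. So the relative homology vanishes.
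\end{proof}

From now on all strings are transverse. Define
\[
b(x_1|\cdots|x_n)=\sum_{i\le k}x_1|\cdots|\mu_{k-i+1}(x_i,\dots,x_k)|\cdots|x_n .
\]
This preserves transversality, because the compactified moduli spaces contain the broken solutions. Equation (\ref{stokes}) gives the $\Ainf$-relations, that is, $b^2=0$. Let $\xi\cdot\eta$ be the sum of those terms of $b(\xi|\eta)$ in which $\mu$ takes arguments from both $\xi$ and $\eta$. Expanding $b^2(\xi|\eta)=0$ gives
\begin{equation}\label{leibniz}
b(\xi\cdot\eta)=b\xi\cdot\eta+\xi\cdot b\eta .
\end{equation}

Our complexes of strings are filtered by length. This filtration is exhaustive and bounded below, so its spectral sequence converges, and by Lemma \ref{position} the $E^1$ page is a sum of tensor products of Floer groups. In particular, extra transversality conditions do not change the homology, and we impose them without further mention.

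\begin{defn}
For formally distinct letters $Y_0,\dots,Y_r$, let $\K(Y_0,\dots,Y_r)$ be the complex, with differential $b$, spanned by the strings of types $(w_1,\dots,w_n)$ such that $w_1\cdots w_n=Y_0\cdots Y_r$ and $w_1,w_n\neq\emptyset$. In the torsion case a string has degree $\sum(\deg x_i+1)$. In the self-conjugate case, $\K^{\jmath}$ is the subcomplex spanned by the strings all of whose entries are invariant.
\end{defn}

Thus $\K(Y_0,Y_1)$ is spanned by $C(Y_0\#Y_1)$ and by the strings $x|r_1|\cdots|r_k|y$ with $x\in C(Y_0)$, $r_i\in C(S^3)$ and $y\in C(Y_1)$. It is the mapping cone of
\[
C(Y_0)\boxtimes C(Y_1)\to C(Y_0\#Y_1),\qquad x|r_1|\cdots|r_k|y\mapsto\mu_{k+2}(x,r_1,\dots,r_k,y),
\]
and $\K^{\jmath}(Y_0,Y_1)$ is the mapping cone of the map $\Phi$ in Theorem \ref{main}. Our goal is to show that it is acyclic.

Let $S$ be the letter $S^3$, with $S^\circ=I\times S^2$. A seam labeled $S$ does not change the cobordism, so we always give a type the same data as the type obtained by erasing $S$.

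\begin{lemma}\label{length}
\begin{enumerate}
\item[(a)] For torsion $Y_0,Y_1$ the homology of $\K(Y_0,Y_1)$ is bounded above. In the self-conjugate case, so is that of $\K^{\jmath}(Y_0,Y_1)$.
\item[(b)] For self-conjugate $Y_0$, the complex $\K^{\jmath}(Y_0,S)$ is acyclic.
\item[(c)] If $e$ is a cycle such that $\mu_2(-,e)$ induces the identity on the Floer groups, then $\xi\mapsto\xi\cdot e$ induces an automorphism of $H(\K(Y_0,Y_1))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter by length. For (a), the $E^1$ page of the tensor product is a bar complex, so its $E^2$ page is the $\Tor$ of the two Floer groups over $\F[U]$ or $R$. This can be computed from the reduced bar complex, in which $\deg r_i+1\le0$, and so it is bounded above. So is the Floer group of $Y_0\#Y_1$. For (b), the $E^1$ page is the augmented bar resolution of the $R$-module $H(C^{\jmath}(Y_0))$, which is exact. For (c), the map is a filtered chain map by (\ref{leibniz}), and it induces the identity on $E^1$.
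\end{proof}

\section{Summands without reducibles}\label{nontorsion}

In this section we prove the following.

\begin{prop}\label{key}
If $N$ is non-torsion, then $\K(Y,N)$ is acyclic for every $Y$ and all admissible data.
\end{prop}

We begin with a model computation. For $t\in S^1=\mathbb{R}/\mathbb{Z}$, let $X_t$ be the complement in $S^1\times B^3$ of a small ball centered at $(t,0)$. This loop of cobordisms induces a map $\ell:\HMf(S^3)\to\HMf(S^1\times S^2)$, which is independent of the data by (\ref{stokes}).

\begin{lemma}\label{loop}
We have $\ell(U)=[D^2\times S^2]$.
\end{lemma}
\begin{proof}
Each of $S^1\times B^3$ and $D^2\times S^2$ becomes a ball after attaching a handle. So their classes map to $1\in\HMf(S^3)$, and are not divisible by $U$. Comparing Euler characteristics in the degree formula, the first class has degree one more than the second. By Section \ref{computations},
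\[
[S^1\times B^3]=\theta,\qquad[D^2\times S^2]=\gamma\cdot\theta.
\]
Also $\ell(1)=0$, since it has degree $\deg\theta+1$.

Let $\mathcal{B}\to S^1$ be the bundle whose fiber is the blown-up configuration space of $X_t$ modulo gauge. Basepoints on the two ends give line bundles $L_-,L_+$ over $\mathcal{B}$, whose Chern classes are the pullbacks of the classes $U$ of the ends. Fix a spin structure on $S^1\times B^3$, so that spin$^c$ connections become $U(1)$ connections. Choose arcs in $X_t$ between the basepoints, depending continuously on $t\in[0,1]$. Parallel transport along them identifies $L_-$ with $L_+$ over $[0,1]$. The arcs for $t=0$ and $t=1$ differ by $\gamma$, so $\mathrm{Hom}(L_-,L_+)$ has the holonomy around $\gamma$ as clutching function. If $h_\gamma$ is the degree one class of this holonomy, then modulo two
\[
c_1(L_-)+c_1(L_+)=[dt]\cup h_{\gamma}.
\]
Cut down the parametrized moduli spaces by the two sides, and apply the resulting maps to $1$. Since $[dt]$ is dual to the fiber over $t=0$, we obtain $\ell(U)+U\ell(1)=\gamma\cdot[S^1\times B^3]$, and the lemma follows.
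\end{proof}

In the polygons defining $\K(Y,N)$, the seam of $Y$ is parallel to the first side and that of $N$ to the last. Absorb them into these sides. We obtain caps $O$ and $P$ with $-O\cup B=Y$ and $-B\cup P=N$, and no seams remain. We can then denote a type by its list of caps, and $\K(Y,N)$ is spanned by the strings of types $(O,B,\dots,B,P)$, with any number $k\ge 0$ of $B$'s.

We now allow all other lists of these caps. The label $(P,B)$ gives $-N$, on which we use the data of $N$. The triangles $(P,B,B)$ and $(B,B,P)$ give the same four manifold, namely $I\times N$ minus a ball, and differ only in which end is called outgoing. We use on the first the data given on the second, and extend to the remaining types by Lemma \ref{extend}.

Let $u\in C(S^3)$ be a generic cycle representing $U$. Summing over the critical points of $N$, set
\[
z=\sum_a a^*|u|a,\qquad e=\sum_a\mu_3(a^*,u,a)\in C(-P\cup P),
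\]
where $z$ has type $(P,B,B,P)$. The differentials of $C(-N)$ and $C(N)$ are transposes of each other. By our choice of data, so are $\mu_2(-,u)$ and $\mu_2(u,-)$. Hence the terms of $bz$ involving $\mu_1$ or $\mu_2$ cancel in pairs, and
\begin{equation}\label{bz}
bz=e.
\end{equation}
In particular $e$ is a cycle.

\begin{lemma}\label{unit}
For $P'=O$ or $B$, the map $\mu_2(-,e)$ induces the identity on $\HMf(-P'\cup P)$.
\end{lemma}
\begin{proof}
The family of type $(P,B,B,P)$ is parametrized by an interval. As the parameter crosses it, the $S^3$ end slides along the boundary labeled $B$, from the end $-N$ to the end $N$. At each endpoint a triangle containing the $S^3$ end breaks off.

Join the ends $-N$ and $N$ to each other by an infinite neck. The two endpoints now give the same broken manifold with the same data, namely the triangles $(P,B,P)$ and $(B,B,P)$ joined by two infinite necks. So we have a loop $\Gamma_\infty$ of broken manifolds. Counting solutions over $\Gamma_\infty$ with input $u$, and with equal limits at the joined ends, gives exactly $e$.

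Now let the necks become finite. This produces a collar of $\Gamma_\infty$. Near the common endpoint its coordinates are the lengths of the two necks, and elsewhere they are the original parameter and the length of the new neck. The collar is an annulus with one corner, and we make the data on it regular by Lemma \ref{extend}. Its other boundary component is a loop $\Gamma$ of unbroken cobordisms from $S^3$ to $-P\cup P$. Their underlying surface is an annulus. The outer circle is labeled $P$ and carries the outgoing end, the inner circle is labeled $B$, and the incoming end travels once around the inner circle.

All solutions over the collar are irreducible, and all the necks are copies of $N$, so Section \ref{irreducible} applies. Consider the ends of the one dimensional moduli spaces with input $u$. Those at the incoming end cancel because $u$ is a cycle, and the corner has codimension two. The others lie over $\Gamma_\infty$, lie over $\Gamma$, or break at the outgoing end. Hence $e$ is homologous to $m_{\Gamma}(u)$.

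Next, stretch the cobordisms of $\Gamma$ along the copy of $S^1\times S^2$ over the core circle of the surface. They break into the loop $X_t$ and a fixed cobordism $G$ from $S^1\times S^2$ to $-P\cup P$. By (\ref{stokes}) and Lemma \ref{loop},
\[
[e]=\HMf(G)(\ell(U))=[G\cup(D^2\times S^2)].
\]
The manifold on the right lies over a disk with one end and one side, labeled $P$. Gluing this disk to the second incoming end of the triangle $(P',P,P)$ gives a strip, whose four manifold is the product cobordism of $-P'\cup P$. The lemma follows from the composition law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $\xi\in\K(Y,N)$ then $\xi\cdot z\in\K(Y,N)$, since in each term the cap $P$ between $\xi$ and $z$ has disappeared. By (\ref{leibniz}) and (\ref{bz}),
\[
\xi\cdot e=b(\xi\cdot z)+(b\xi)\cdot z .
\]
So $\xi\mapsto\xi\cdot e$ induces zero on $H(\K(Y,N))$. By Lemma \ref{unit} and Lemma \ref{length}(c) it also induces an automorphism.
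\end{proof}

\section{The connected sum formula}\label{formula}

The rest of the proof that $\Phi$ is a quasi-isomorphism is algebraic. In $\K(X,Y,Z)$, the strings in which $X$ and $Y$ belong to the same entry span a subcomplex $\K(XY,Z)$. This is the complex of the pair $(X\#Y,Z)$, for some admissible data. Doing the same with $Y$ and $Z$, we obtain two exact sequences
\begin{gather}
0\to\K(XY,Z)\to\K(X,Y,Z)\to C(X)\boxtimes\K(Y,Z)\to0,\label{left}\\
0\to\K(X,YZ)\to\K(X,Y,Z)\to\K(X,Y)\boxtimes C(Z)\to0.\label{right}
\end{gather}
The quotient in (\ref{right}) is spanned by the strings $\xi|r_1|\cdots|r_k|x$ with $\xi\in\K(X,Y)$, $r_i\in C(S^3)$ and $x\in C(Z)$. Filtering it by $k$ and using Lemma \ref{position}, we obtain a convergent spectral sequence with
\begin{equation}\label{E1}
E^1_k=H(\K(X,Y))\otimes\F[U]^{\otimes k}\otimes\HMf(Z)
\end{equation}
and with the bar differential as $d^1$. In particular this quotient is acyclic if $\K(X,Y)$ is. Symmetrically, the quotient in (\ref{left}) is acyclic if $\K(Y,Z)$ is.

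\begin{prop}\label{usual}
For torsion $Y_0,Y_1$ and all admissible data, $\K(Y_0,Y_1)$ is acyclic.
\end{prop}
\begin{proof}
Extend the data to the letter $T$ of Section \ref{computations}. By Proposition \ref{key}, the complexes $\K(Y_0Y_1,T)$, $\K(Y_1,T)$ and $\K(Y_0,Y_1T)$ are acyclic. So $\K(Y_0,Y_1,T)$ is acyclic by (\ref{left}), and $\K(Y_0,Y_1)\boxtimes C(T)$ is acyclic by (\ref{right}).

Let $M=H(\K(Y_0,Y_1))$. The product $\xi\cdot r$ makes it an $\F[U]$-module. It is unital, since $1$ acts by an idempotent which is invertible by Lemma \ref{length}(c). The spectral sequence (\ref{E1}) therefore has $E^2_k=\Tor_k^{\F[U]}(M,\F)$. This vanishes for $k\ge2$, so $E^2=E^{\infty}=0$. In particular $M/UM=E^2_0=0$. As $U$ lowers degrees and $M$ is bounded above by Lemma \ref{length}(a), we conclude that $M=0$.
\end{proof}

To pass to invariant chains we use an intermediate complex. For self-conjugate letters, let $\K'\subset\K$ be spanned by the strings in which every entry strictly to the left of the one containing the second letter is invariant. It is a subcomplex because the $\mu_n$ are equivariant.

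\begin{lemma}\label{descent}
The complex $\K'(Y_0,Y_1)$ is acyclic if and only if $\K^{\jmath}(Y_0,Y_1)$ is.
\end{lemma}
\begin{proof}
In $\K'(Y_0,Y_1)$ all entries but the last are invariant, so applying $\jmath$ to the last entry is a chain map. Filter the total complex of
\[
\K^{\jmath}\hookrightarrow\K'\xrightarrow{\,1+\jmath\,}\K^{\jmath}
\]
by length. It is acyclic by Lemma \ref{position} and Section \ref{gysin}, applied to the last factor. So there is an exact sequence
\[
\cdots\to H_k(\K^{\jmath})\to H_k(\K')\to H_k(\K^{\jmath})\to H_{k-1}(\K^{\jmath})\to\cdots.
\]
If $\K^{\jmath}$ is acyclic, so is $\K'$. If $\K'$ is acyclic, then $H_k(\K^{\jmath})\cong H_{k-1}(\K^{\jmath})$ for all $k$, and these groups vanish for large $k$ by Lemma \ref{length}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two bracketings of $\K'(Y_0,S,Y_1)$ give exact sequences
\begin{gather*}
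0\to\K(Y_0S,Y_1)\to\K'(Y_0,S,Y_1)\to C^{\jmath}(Y_0)\boxtimes\K(S,Y_1)\to0,\\
0\to\K'(Y_0,SY_1)\to\K'(Y_0,S,Y_1)\to\K'(Y_0,S)\boxtimes C(Y_1)\to0,
\end{gather*}
where the first tensor product is over $C^{\jmath}(S^3)$ and the second over $C(S^3)$. As in (\ref{E1}), each quotient is acyclic if its factor $\K$ or $\K'$ is. By Proposition \ref{usual}, both $\K(Y_0S,Y_1)$ and $\K(S,Y_1)$ are acyclic, so the first sequence shows that $\K'(Y_0,S,Y_1)$ is acyclic. By Lemma \ref{length}(b) and Lemma \ref{descent}, so is $\K'(Y_0,S)$. The second sequence then shows that $\K'(Y_0,SY_1)=\K'(Y_0,Y_1)$ is acyclic. By Lemma \ref{descent} again $\K^{\jmath}(Y_0,Y_1)$ is acyclic, so $\Phi$ is a quasi-isomorphism.

Suppose next that $\Phi$ and $\Phi'$ come from two choices of data on the types $(Y_0,\emptyset,\dots,\emptyset,Y_1)$. Each facet of such a family has exactly one factor of the same form. By Lemma \ref{extend} and induction on the length, we can therefore join the two choices by regular equivariant data over the products of the associahedra with an interval, compatibly with the facets. Let $h$ be the sum of the resulting maps. Equation (\ref{stokes}) reads $\Phi+\Phi'=\partial h+hd$, where $d$ is the differential of the tensor product.

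Finally, let $r\in C^{\jmath}(S^3)$ be a generic cycle. By (\ref{leibniz}), $\xi\mapsto r\cdot\xi$ is a chain map of $\K^{\jmath}(Y_0,Y_1)$. On the subcomplex $C^{\jmath}(Y_0\#Y_1)$ it is $\mu_2(r,-)$, which induces the usual action of $[r]\in R$. On the quotient it is
\[
x|r_1|\cdots|r_k|y\mapsto\sum_{i=0}^k\mu_{i+2}(r,x,r_1,\dots,r_i)|r_{i+1}|\cdots|r_k|y,
\]
which is the action on the tensor product defined by the bimodule $C^{\jmath}(Y_0)$. The map $\Phi_*$ is the connecting homomorphism of this pair, so it intertwines the two actions. Since it is an isomorphism, the second action is a module structure as well, and $\Phi_*$ is an isomorphism of $R$-modules. After completion it is an isomorphism of $\Rin$-modules.
\end{proof}

\end{document}
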